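\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\YES}{\textsf{Yes}}
\newcommand{\NO}{\textsf{No}}
\newcommand{\IsActive}{\textup{\textbf{Is-Active}}}
\newcommand{\SampleEdge}{\textup{\textbf{Sample-Edge}}}
\newcommand{\qp}{(1/\eps)^{O(\log(1/\eps))}}

\title{Testing bounded arboricity: a proof by linearity of expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eden, Levi and Ron on tolerant
testing of arboricity. The theorem states that graphs that are $\eps$-close
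to arboricity $\alpha$ can be told apart from graphs that are $20\eps$-far
from arboricity $3\alpha$ in expected time
$\tilde O(n/(\eps\sqrt m))+\qp$, using degree and neighbor queries. Here $n$
is the number of vertices and $m$ is the (unknown) number of edges.

The central step of the original proof shows that a recursive sampling
procedure stays between two deterministic peeling processes, and for this it
controls the propagation of errors through the recursion. Our proof has no
such step. We peel the graph according to the sampled degrees, right or
wrong, and bound the expected number of surviving edges directly. The tester
simulates this one process exactly.
\end{abstract}

\section{Introduction}

A graph has arboricity at most $\alpha$ if it is a union of $\alpha$ forests.
All subgraphs of such a graph are sparse, so it can be taken apart quickly by
\emph{peeling}: deleting, round after round, all vertices of degree at most
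$3\alpha$~\cite{BE}. Eden, Levi and Ron~\cite{ELR} turned peeling into a
sublinear-time tolerant tester for bounded arboricity. Their tester works in
the general-graphs model, in which degrees are unrestricted and distance is
relative to the number of edges. The purpose of this paper is to give a
simpler proof of their theorem.

\subsection{Our result}

We prove the main theorem of~\cite{ELR} with all of its parameters unchanged
(Theorem~\ref{thm:main}). The tester receives $n$, $\alpha$ and $\eps$, and
has degree and neighbor queries to a graph $G$. It is told nothing about $m$.
With probability at least $2/3$, it accepts if $G$ is $\eps$-close to
arboricity $\alpha$ and rejects if $G$ is $20\eps$-far from arboricity
$3\alpha$. Its expected query complexity and running time are
\[
\tilde O\left(\frac{n}{\eps\sqrt m}\right)
+\left(\frac1\eps\right)^{O(\log(1/\eps))},
\]
where $\tilde O$ suppresses powers of $\log n$.

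\subsection{Discussion of the result}

\paragraph{What is removed.}
The proof in~\cite{ELR} involves three processes. Two are deterministic, and
delete a vertex $v$ when its remaining degree is at most $3\alpha$ and at
most $3\alpha+\eps d(v)$, respectively. The first serves for close graphs and
the second for far graphs. The third is the recursive sampling procedure that
the tester runs. The main technical lemma~\cite[Section~4.1]{ELR} says that
the third process is likely to agree with the first two wherever they agree
with each other. Its proof classifies recursive calls as successful or not,
applies Hoeffding's inequality to each, takes a union bound over a recursion
tree whose size itself depends on the confidence parameter, and then passes
correctness up the tree by induction.

The proof below has one process, and needs neither this lemma nor a
substitute for it. We never claim that any vertex is classified correctly,
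and we use only the mean and the variance of the degree estimates. The slack
in the threshold and the confidence parameters disappear as well. What
remains are two short calculations of an expectation
(Lemmas~\ref{lem:close} and~\ref{lem:far}), which take the place of the two
lemmas of~\cite{ELR} on the deterministic processes.

\paragraph{What is cited.}
No statement of~\cite{ELR} is used. As in~\cite{ELR}, random edges come from
the sampler of Eden and Rosenbaum~\cite{ER}, which is responsible for the
first term in the complexity and has nothing to do with arboricity. For a
reader who wants a proof with no black box, the appendix derives the required
form of the sampler from scratch.

\subsection{The algorithm}

The outline of the tester is due to~\cite{ELR}: draw $O(1/\eps)$ edges, and
decide by recursive sampling of neighbors whether each of them survives
$O(\log(1/\eps))$ rounds of peeling. We change the recursion so that a vertex
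checks its own status in the previous round, and so that samples are stored
and reused. As a result, the answers describe actual nested sets of vertices
$A_0\supseteq A_1\supseteq\cdots$, and we can count edges in these sets
instead of comparing them with ideal ones.

Sampling errors then cause little trouble. For a close graph, the usual
argument that peeling makes progress uses only the \emph{sum} of the degrees.
In expectation, unbiased estimates are therefore as good as true degrees. For
a far graph, a vertex may be deleted with more than $3\alpha$ remaining
edges, but the excess is at most the error in its estimate. This error is
measured against the current set $A_{i-1}$, however that set came about. So
the errors of different rounds are just added together.

\subsection{Related Work}

Peeling in parallel rounds was used for forest decompositions by Barenboim
and Elkin~\cite{BE}. The counting in Section~\ref{sec:peel} is a randomized
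form of their argument and of its tolerant version in~\cite{ELR}. Eden,
Mossel and Ron~\cite{EMR} and Dai, Ghaffari and Portmann~\cite{DGP} later used
sampled peeling, with pruning and with scheduling of recursive calls
respectively, to approximate the arboricity itself. That is a different
problem, and both papers quote the theorem of~\cite{ELR} in the form above.
We are not aware of a previous simplification of its proof.

Analyzing a global algorithm and then simulating it locally is a standard
method; see Parnas and Ron~\cite{PR}, and for randomized global algorithms,
Marko and Ron~\cite{MR} and Nguyen and Onak~\cite{NO}. From this line of work
we also take the device of making random choices on demand and storing them.
Peeling with noisy degrees is studied in differential privacy~\cite{DLRSSY}.
For the estimation of matching size, Kapralov et al.~\cite{KMNT} analyze
recursive peeling tests that may misclassify many vertices, and Farhadi,
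Hajiaghayi and Monemizadeh~\cite{FHM} work directly with the survival
probabilities of such tests.

\subsection{Organization}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:peel} analyzes the
peeling process, and Section~\ref{sec:test} turns it into a tester. Edge
sampling is treated in the appendix.

\section{Preliminaries}\label{sec:prel}

Throughout, $G=(V,E)$ is a simple undirected graph with $n$ vertices and
$m\ge1$ edges, and $\alpha$ is a positive integer. An algorithm knows
$V=\{1,\dots,n\}$, and may ask for the degree $d(v)$ or for the $j$-th
neighbor of any vertex $v$. For $A\subseteq V$, let $e(A)$ be the number of
edges with both endpoints in $A$, and let $d(v,A)$ be the number of neighbors
of $v$ in $A$. Thus $\sum_{v\in A}d(v,A)=2e(A)$.

\begin{definition}[Distance]
The graph $G$ is \emph{$\eps$-close to arboricity $k$} if deleting some set
of at most $\eps m$ edges leaves a union of $k$ forests. If there is no such
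set, then $G$ is \emph{$\eps$-far from arboricity $k$}.
\end{definition}

We assume that $0<\eps\le1/20$. For larger $\eps$ no graph is $20\eps$-far,
and there is nothing to test.

\section{A Randomized Peeling Algorithm}\label{sec:peel}

Set
\[
\ell=\lceil\log_{3/2}(1/\eps)\rceil
\qquad\text{and}\qquad
t=\lceil \ell^2/\eps^2\rceil .
\]
For each non-isolated vertex $v$ and each $1\le i\le\ell$, let $S_i(v)$ be a
list of $t$ uniformly random neighbors of $v$. All entries of all lists are
independent. The lists determine the following process, in which we call the
vertices of $A_i$ \emph{active} after round $i$.

\begin{algorithm}[H]
\caption{\textbf{Sample-and-Peel}}\label{alg:peel}
\begin{algorithmic}[1]
\STATE Let $A_0$ be the set of non-isolated vertices.
\FOR{$i=1$ to $\ell$}
\STATE For $v\in A_{i-1}$, let
 $\hd_i(v)=\frac{d(v)}{t}\cdot
 (\text{number of entries of $S_i(v)$ that lie in $A_{i-1}$})$.
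\STATE Let $A_i=\{v\in A_{i-1}:\hd_i(v)>3\alpha\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The set $A_{i-1}$ depends only on the lists of earlier rounds. Conditioned on
$A_{i-1}$, the estimate $\hd_i(v)$ is therefore an average of $t$ independent
$\{0,d(v)\}$-valued variables, each of mean $d(v,A_{i-1})$. Its variance is
at most $d(v)^2/(4t)$. Since $\EX|X|\le\sqrt{\EX[X^2]}$, every $v\in A_{i-1}$
satisfies
\begin{equation}\label{eq:est}
\EX\bigl[\hd_i(v)\bigm|A_{i-1}\bigr]=d(v,A_{i-1})
\qquad\text{and}\qquad
\EX\Bigl[\,\bigl|\hd_i(v)-d(v,A_{i-1})\bigr|\Bigm|A_{i-1}\Bigr]
\le\frac{d(v)}{2\sqrt t}.
\end{equation}
Write $m_i=\EX[e(A_i)]$, so that $m_0=m$. The next two lemmas show that
$m_\ell$ separates close graphs from far ones.

\begin{lemma}\label{lem:close}
If $G$ is $\eps$-close to arboricity $\alpha$, then $m_\ell\le4\eps m$.
\end{lemma}

\begin{proof}
A forest has at most $|A_i|$ edges inside $A_i$, so
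$e(A_i)\le\alpha|A_i|+\eps m$. The estimates are nonnegative and exceed
$3\alpha$ on $A_i$, so $3\alpha|A_i|\le\sum_{v\in A_{i-1}}\hd_i(v)$. By
Equation~\eqref{eq:est}, this sum has expectation $2m_{i-1}$. Hence
\[
m_i\le\tfrac23\,m_{i-1}+\eps m ,
\]
and iterating gives $m_\ell\le(2/3)^\ell m+3\eps m\le4\eps m$.
\end{proof}

\begin{lemma}\label{lem:far}
If $G$ is $20\eps$-far from arboricity $3\alpha$, then $m_\ell\ge19\eps m$.
\end{lemma}

\begin{proof}
Fix an outcome of the process. We build $3\alpha$ forests, starting from the
vertex set $A_\ell$ and discarding all edges inside it. Put the deleted
vertices back one at a time, those of later rounds first. When $v$ is put
back, consider its edges to the vertices already present. Place up to
$3\alpha$ of them in distinct forests, as many as possible, and discard the
rest. No cycle is created, because $v$ enters each forest with at most one
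edge.

Suppose that $v$ was deleted in round $i$. Then the vertices already present
lie in $A_{i-1}$, and $\hd_i(v)\le3\alpha$. The number of edges discarded at
$v$ is thus at most
\[
\max\{0,\;d(v,A_{i-1})-3\alpha\}\le\bigl|\hd_i(v)-d(v,A_{i-1})\bigr|.
\]
As $G$ is far, more than $20\eps m$ edges are discarded in total. Adding up
the errors of all the vertices of each round, deleted or not, we get that
every outcome satisfies
\[
20\eps m\le e(A_\ell)+\sum_{i=1}^{\ell}\sum_{v\in A_{i-1}}
\bigl|\hd_i(v)-d(v,A_{i-1})\bigr| .
\]
By Equation~\eqref{eq:est}, the expectation of the double sum is at most
$\ell\cdot 2m/(2\sqrt t)\le\eps m$.
\end{proof}

\section{The Testing Algorithm}\label{sec:test}

It remains to estimate $m_\ell/m$. To do so, we run Algorithm~\ref{alg:peel}
only in the vicinity of a few random edges.

\subsection{Deciding whether a vertex is active}

The following procedure takes a non-isolated vertex $v$ and a round $i$. It
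keeps the lists drawn so far in a table that is shared by all calls.

\floatname{algorithm}{Procedure}
\begin{algorithm}[H]
\caption{\IsActive$(v,i)$}
\begin{algorithmic}[1]
\STATE If $i=0$, return \YES.
\STATE Query $d(v)$. If $S_i(v)$ is not in the table, draw it using $t$
 neighbor queries and store it.
\STATE Call \IsActive$(u,i-1)$ for each entry $u$ of $S_i(v)$. Let $r$ be the
 number of \YES\ answers.
\STATE If \IsActive$(v,i-1)$ returns \YES\ and $r\cdot d(v)/t>3\alpha$,
 return \YES. Otherwise return \NO.
\end{algorithmic}
\end{algorithm}
\floatname{algorithm}{Algorithm}

\begin{lemma}\label{lem:local}
Fix an edge $\{u,v\}$. Starting from an empty table, run \IsActive$(u,\ell)$
and then \IsActive$(v,\ell)$. The probability that both return \YES\ is
exactly $\Pr[u,v\in A_\ell]$. The number of queries and the running time are
always at most $\qp$.
\end{lemma}

\begin{proof}
The lists are independent, so drawing each when it is first needed is
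equivalent to drawing them all in advance. Once the lists are fixed, the
procedure is just the definition of ``$v\in A_i$''. The recursion has depth
$\ell$ and branching $t+1$, so there are $O((t+1)^\ell)=\qp$ calls and
queries. Even if the table is searched by a linear scan, the running time is
polynomial in this quantity.
\end{proof}

\subsection{The tester and its analysis}

We use the edge sampler in the following weak form.\footnote{Theorem~1.1 of
the arXiv version of~\cite{ER} gives, for an accuracy parameter $\beta$, an
algorithm of expected complexity $\tilde O(n/\sqrt{\beta m})$ that returns an
edge with probability at least $2/3$. Conditioned on this, each edge has
probability $(1\pm\beta)/m$. Take $\beta=1/10$ and allow two tries. A direct
proof of Theorem~\ref{thm:sample} is in Appendix~\ref{app:sample}.}

\begin{theorem}[Eden and Rosenbaum~\cite{ER}]\label{thm:sample}
There is a procedure \SampleEdge\ that, given $n$ and query access to $G$,
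either fails or returns an edge. Each edge is returned with probability
between $\frac{3}{4m}$ and $\frac{5}{4m}$. The expected number of queries and
running time are $\tilde O(n/\sqrt m)$.
\end{theorem}

\begin{algorithm}[H]
\caption{\textbf{Test-Arboricity}$(n,\alpha,\eps)$}\label{alg:test}
\begin{algorithmic}[1]
\FOR{$j=1$ to $s=\lceil2/\eps\rceil$}
\STATE Empty the table and call \SampleEdge.
\STATE Set $\chi_j=1$ if an edge $\{u,v\}$ is returned and both
 \IsActive$(u,\ell)$ and \IsActive$(v,\ell)$ return \YES. In all other cases
 set $\chi_j=0$.
\ENDFOR
\STATE Accept if $\chi=\frac1s\sum_{j=1}^s\chi_j$ is at most $9\eps$, and
 reject otherwise.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main theorem of~\cite{ELR}]\label{thm:main}
Algorithm~\ref{alg:test} accepts with probability at least $2/3$ when $G$ is
$\eps$-close to arboricity $\alpha$, and rejects with probability at least
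$2/3$ when $G$ is $20\eps$-far from arboricity $3\alpha$. Its expected query
complexity and running time are
\[
\tilde O\left(\frac{n}{\eps\sqrt m}\right)
+\left(\frac1\eps\right)^{O(\log(1/\eps))}.
\]
\end{theorem}

\begin{proof}
The indicators $\chi_j$ are independent and have a common mean $p$, so $\chi$
has mean $p$ and variance at most $p/s\le p\eps/2$. By Lemma~\ref{lem:local},
\[
p=\sum_{\{u,v\}\in E}
\Pr\bigl[\SampleEdge\text{ returns }\{u,v\}\bigr]\cdot\Pr[u,v\in A_\ell].
\]
Since $\sum_{\{u,v\}\in E}\Pr[u,v\in A_\ell]=m_\ell$,
Theorem~\ref{thm:sample} gives
$\frac{3m_\ell}{4m}\le p\le\frac{5m_\ell}{4m}$.

In the close case, $p\le5\eps$ by Lemma~\ref{lem:close}, and Chebyshev's
inequality yields
\[
\Pr[\chi>9\eps]\le\frac{p\eps/2}{(4\eps)^2}\le\frac5{32}<\frac13 .
\]
In the far case, $p\ge14\eps$ by Lemma~\ref{lem:far}. Hence
$p-9\eps\ge5p/14$, and
\[
\Pr[\chi\le9\eps]\le\frac{p\eps/2}{(5p/14)^2}\le\frac7{25}<\frac13 .
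\]
Finally, there are $O(1/\eps)$ iterations. By Theorem~\ref{thm:sample} and
Lemma~\ref{lem:local}, each has expected cost $\tilde O(n/\sqrt m)+\qp$.
\end{proof}

\appendix

\section{Sampling an edge without an estimate of $m$}\label{app:sample}

This appendix is needed only by a reader who prefers not to cite
Theorem~\ref{thm:sample}. The single attempt below and its analysis are those
of Eden and Rosenbaum~\cite{ER}. They choose its threshold $\theta$ by first
estimating $m$ with the algorithm of Goldreich and Ron~\cite{GR}. We instead
lower $\theta$ from one attempt to the next.

\floatname{algorithm}{Procedure}
\begin{algorithm}[H]
\caption{\SampleEdge}
\begin{algorithmic}[1]
\FOR{$k=1$ to $N=\lceil200\,n\ln n\rceil$}
\STATE Let $\theta=N/k$. Call a vertex \emph{light} if its degree is at most
 $\theta$, and \emph{heavy} otherwise.
\STATE Pick $u\in V$ uniformly. If $u$ is light, then with probability
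 $d(u)/\theta$ pick a uniform neighbor $v$ of $u$. If no $v$ is picked, go to
 the next attempt.\label{step:light}
\STATE Toss a fair coin. On heads, return $(u,v)$. On tails, if $v$ is heavy,
 return $(v,w)$ for a uniform neighbor $w$ of $v$.
\ENDFOR
\STATE Fail.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $K=N/(4\sqrt m)$, and call attempt $k$ \emph{early} if $k\le K$, that is,
if $\theta\ge4\sqrt m$. Consider an early attempt, given that it is reached.
Step~\ref{step:light} picks each adjacent pair $(u,v)$ with $u$ light with
probability $1/(n\theta)$. An adjacent pair $(x,y)$ is therefore returned
with probability $1/(2n\theta)$ if $x$ is light. If $x$ is heavy, this
probability is multiplied by the fraction of neighbors of $x$ that are light.
The fraction is at least $7/8$, since the number of heavy vertices is at most
$2m/\theta\le\theta/8<d(x)/8$. So each undirected edge is returned with
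probability between $\frac7{8n\theta}$ and $\frac1{n\theta}$. It follows that
the attempt succeeds with probability at least $\frac{7mk}{8nN}$, and that
given success, each edge has probability between $\frac7{8m}$ and
$\frac8{7m}$.

As $n\ge2$ and $m\le n^2/2$, we have $K\ge50\ln2>34$, and so
$\sum_{k\le K}k\ge K(K-1)/2\ge0.48K^2$. The probability $q$ that all early
attempts fail thus satisfies
\[
q\le\exp\left(-\frac{7m}{8nN}\cdot0.48K^2\right)
\le\exp\left(-\frac{N}{40n}\right)\le n^{-5}\le\frac1{16m}.
\]
Overall, each edge is returned with probability at least
$(1-q)\frac7{8m}\ge\frac3{4m}$ and at most $\frac8{7m}+q\le\frac5{4m}$. An
attempt takes $O(1)$ queries and operations, and the expected number of
attempts is at most $K+qN=O(n\log n/\sqrt m)$.
\end{proof}

\end{document}
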